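\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The Zakharov--Kuznetsov equation below $H^{-1/4}$]
{A priori bounds and norm inflation for the Zakharov--Kuznetsov equation below $H^{-1/4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a priori bounds and local existence for the Zakharov--Kuznetsov equation in $H^s(\R^2)$, $-1/3<s<-1/4$, where Picard iteration fails. We also show that the threshold for the propagation of negative Sobolev norms is $-1/2$, not the scaling exponent $-1$. Solutions whose data are bounded in $H^{-3/10}$ propagate all weaker $H^s$ norms with $s>-1/2$. For $s<-1/2$ this is false, and there is norm inflation at every datum.
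\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

The subject of this paper is the Zakharov--Kuznetsov equation $\partial_tu+\partial_{x_1}(\Delta u+u^2)=0$ for real-valued functions on $\R^2$. After a linear change of variables \cite{GH} and a normalization of constants, its initial-value problem reads
\begin{equation}\label{ZK}
\begin{cases}
\partial_tu-\frac13(\partial_x^3+\partial_y^3)u+\frac12(\partial_x+\partial_y)(u^2)=0;\\
u(0)=\phi.
\end{cases}
\end{equation}
This problem is globally well-posed in $H^j$, $j=1,2,\ldots$ \cite{Fa}. Local well-posedness in $H^s$ was proved for $s>1/2$ in \cite{GH,MP}, and for $s>-1/4$ by Kinoshita \cite{Ki}; see \cite{SWZ} for global results with $s<0$. Kinoshita also showed that the flow map is not $C^2$ if $s<-1/4$. The scaling exponent, however, is $s=-1$, which leaves the question of what happens in the range $-1<s<-1/4$. For the KdV equation the theory extends well past the limit $-3/4$ of Picard iteration: Liu \cite{Li} proved a priori bounds for $s\geq-4/5$, and Killip and Vi\c{s}an \cite{KV} used integrability to prove well-posedness in $H^{-1}$. Equation \eqref{ZK} is not known to be integrable, and we are not aware of earlier a priori bounds, existence results, or norm inflation results for it in this range.

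Let $H^\infty=\bigcap_sH^s(\R^2)$, and let $P_{\leq R}$ be the Fourier projection to the disc of radius $R$. Our first theorem contains the positive results.

\begin{theorem}\label{Main1}
Assume that $s_0\in(-1/3,-1/4)$.

(a) Assume that $s\in(-1/2,s_0]$ and $s+5s_0>-2$. For every $B>0$ there are $T,C>0$ such that, if $\phi\in H^\infty$ and $\|\phi\|_{H^{s_0}}\leq B$, the solution of \eqref{ZK} satisfies
\begin{equation}\label{apriori}
\sup_{t\in[0,T]}\|u(t)\|_{H^s}\leq C\|\phi\|_{H^s}.
\end{equation}
In particular, \eqref{apriori} always holds for $s=s_0$. If $s_0\geq-3/10$, it holds for every $s\in(-1/2,s_0]$.

(b) For every $\phi\in H^{s_0}$ there are $T=T(\|\phi\|_{H^{s_0}})>0$ and a solution $u\in C([0,T]:H^{s_0})$ of \eqref{ZK}. It is a weak limit of smooth solutions. The nonlinearity is understood as the limit, in the sense of distributions, of $\frac12(\partial_x+\partial_y)(P_{\leq R}u)^2$ as $R\to\infty$.
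\end{theorem}

Our second theorem shows that the exponent $-1/2$ in part (a) cannot be lowered. It also rules out well-posedness in a range of spaces that are subcritical for scaling.

\begin{theorem}\label{Main2}
Assume that $s<-1/2$ and $t_*>0$.

(a) For every $\phi_0\in H^s$ and $\epsilon>0$ there is $\phi\in C_0^\infty(\R^2)$ such that
\[
\|\phi-\phi_0\|_{H^s}<\epsilon\quad\text{and}\quad\|u(t_*)\|_{H^s}>1/\epsilon.
\]

(b) For every $s_0<-1/4$ there are $\phi_n\in C_0^\infty(\R^2)$ such that $\|\phi_n\|_{H^{s_0}}\to0$ and $\|u_n(t_*)\|_{H^s}/\|\phi_n\|_{H^s}\to\infty$.
\end{theorem}

These results do not cover the whole range. We do not prove uniqueness or continuous dependence in Theorem \ref{Main1}(b). We also leave open whether \eqref{apriori} holds with $s=s_0\in[-1/2,-1/3]$.

We describe the ideas of the proofs. As observed in \cite{Ki}, Picard iteration fails below $H^{-1/4}$ because of resonant triples of frequencies whose three group velocities lie on a line. We call these triples \emph{degenerate}. Following \cite{CCT,KT,IKT}, we control the solution in spaces of $X^{s,b}$ type only on time intervals that shrink with the frequency, and we connect these intervals by an energy estimate. The usual $H^s$ norm is not suitable for this, since a degenerate triple can change it by a fixed factor on a single interval.

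The main new ingredient is an equivalent norm to which degenerate triples contribute no flux. Every nontrivial degenerate triple has two frequencies $(\xi,\eta)$ with $\xi\eta>0$ and one with $\xi\eta<0$, and the last one determines the other two. We can therefore prescribe the weight freely in the sector $\xi\eta>0$, and solve for it in the other sector. The resulting weight is comparable to that of $H^s$ when $s>-1/2$. For $s<-1/2$ the same triples produce norm inflation. At $s=-1/2$ the construction formally includes the ``semi-action'' of large-scale Rossby waves, which have the same dispersion relation; see \cite[Section 7.1.2]{CNQ} and the references there.

The splitting of the resonant interactions into a part treated by the nonlinear Loomis--Whitney inequality \cite{BCW,BHT} and a part treated by the Cauchy--Schwarz inequality comes from \cite{Ki}. In place of the tile decompositions of that paper we use the weighted inequality of Duncan \cite{Du}. The use of high-to-low frequency transfer for norm inflation goes back to \cite{CCT2}; see \cite{Ca} for a proof by geometric optics for the KdV and KP equations.

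In section \ref{sec2} we define our normed spaces. In section \ref{sec3} we study the degenerate triples and construct the weight. Section \ref{sec4} contains the trilinear estimates, and section \ref{sec5} the proof of Theorem \ref{Main1}. In section \ref{sec6} we construct the two examples of Theorem \ref{Main2}.

\section{The normed spaces}\label{sec2}

For $k=(\xi,\eta)\in\R^2$ let
\[
\kappa(k)=\xi+\eta,\qquad\omega(k)=(\xi^3+\eta^3)/3,\qquad V(k)=\nabla\omega(k)=(\xi^2,\eta^2).
\]
Let $\partial=\partial_x+\partial_y$ and $S(t)=e^{-it\omega(D)}$. The letters $N,M,N_j$ denote dyadic numbers $\geq1$. Let $P_N$ be the Fourier projection to $\{N\leq|k|<2N\}$ if $N\geq2$, and to $\{|k|<2\}$ if $N=1$.

Given a function $v$ on $\R\times\R^2$, let $v^\sharp(t)=S(-t)v(t)$, and let $\widetilde v(\lambda,k)$ be the space-time Fourier transform of $v^\sharp$. We define
\[
\|v\|_{\Y}=\|v^\sharp\|_{L^\infty_tL^2}+\sup_{h>0}h^{-1/2}\|v^\sharp(\cdot+h)-v^\sharp\|_{L^2_tL^2}.
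\]
For functions $f(\lambda,k)$ we define
\[
\|f\|_*=\sum_{l\in\mathbb{Z}}\|f\|_{L^2([l,l+1]\times\R^2)}.
\]

\begin{lemma}\label{spaces}
(a) Bounded Fourier multipliers in $(x,y)$ are bounded on $\Y$. So is multiplication by $\one_I(t)$, uniformly over intervals $I$.

(b) Assume that $\|v\|_\Y\leq1$ and that $v$ is supported in a time interval of length $\tau\leq1$. Let $L\geq2$ and $f=|\widetilde v|\one_{|\lambda|\leq L}$. Then
\begin{equation}\label{mod1}
\|\widetilde v\|_{L^2}\lesssim\tau^{1/2},\qquad\|\widetilde v\|_{L^2(|\lambda|\geq L)}\lesssim L^{-1/2},
\end{equation}
\begin{equation}\label{mod2}
\|f\|_*+\||\lambda|^{1/2}f\|_{L^2}\lesssim\log L.
\end{equation}

(c) If $I=[t_0,t_1]$ and $\partial_tu+i\omega(D)u=f\in L^1(I:L^2)$, then
\begin{equation}\label{duh}
\|\one_Iu\|_\Y\lesssim\|u(t_0)\|_{L^2}+\sup_{\|v\|_\Y\leq1}\Big|\int_I\int_{\R^2}fv\Big|.
\end{equation}

(d) For any $v$,
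\begin{equation}\label{str}
\|v\|_{L^4(\R^3)}\lesssim\|(\la\xi\ra\la\eta\ra)^{-1/8}\widetilde v\|_*.
\end{equation}
\end{lemma}

\begin{proof}
Part (a) holds because $\one_I(\cdot+h)-\one_I$ is supported in a set of measure at most $2h$. For (b), Plancherel's theorem with $h=1/L$ gives $\|\widetilde v\|_{L^2(L\leq|\lambda|\leq2L)}\lesssim L^{-1/2}$. The bounds follow by dyadic summation and the Cauchy--Schwarz inequality.

For (c), let $\beta$ be the supremum in \eqref{duh} and $W(t)=\int_{-\infty}^t\one_I(t')S(-t')f(t')\,dt'$. Testing $f$ against truncated free solutions gives $\|W(t)\|_{L^2}\lesssim\beta$. If $\|\psi\|_{L^2(\R^3)}=1$, then
\[
\iint(W(t+h)-W(t))\psi=\int_I\int_{\R^2}f(t)\,S(t)q(t),\qquad q(t)=\int_{t-h}^t\psi(t')\,dt'.
\]
We have $\|q\|_{L^\infty_tL^2}\leq h^{1/2}$ and $\|q(\cdot+h')-q\|_{L^2}\leq2\min(h,h')$. Thus $\|S(t)q\|_\Y\lesssim h^{1/2}$, so $\|S(t)W\|_\Y\lesssim\beta$. We conclude using (a).

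For (d) we use the Strichartz estimates of \cite{KPV} (see also \cite[Lemma 2.1]{Ki}):
\[
\||D_x|^{1/8}|D_y|^{1/8}S(t)\phi\|_{L^4(\R^3)}\lesssim\|\phi\|_{L^2(\R^2)},
\]
\[
\||D_x|^{1/8}e^{t\partial_x^3}\phi\|_{L^8_tL^4_x}\lesssim\|\phi\|_{L^2(\R)}.
\]
We apply the first where $|\xi|,|\eta|\geq1$. Where exactly one of $|\xi|,|\eta|$ is at least $1$ we apply the second, together with Bernstein's inequality in the other variable. Elsewhere Bernstein's inequality suffices. This gives
\begin{equation}\label{locstr}
\|S(t)\phi\|_{L^4([0,1]\times\R^2)}\lesssim\|(\la\xi\ra\la\eta\ra)^{-1/8}\widehat\phi\|_{L^2}.
\end{equation}
To prove \eqref{str} we may assume that $\widetilde v$ is supported in a unit interval in $\lambda$. Fix a Schwartz function $\chi$ with compact Fourier support and $|\chi|\geq1$ on $[0,1]$. We write $\chi(t-l)v$ as a superposition of modulated free solutions, apply \eqref{locstr} on $[l,l+1]$, and sum the squares over $l\in\mathbb{Z}$.
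\end{proof}

\section{Degenerate triples and the weight}\label{sec3}

A \emph{triple} is a point $(k_1,k_2,k_3)$, $k_j=(\xi_j,\eta_j)$, with $k_1+k_2+k_3=0$. We write $\kappa_j=\kappa(k_j)$, $V_j=V(k_j)$, and
\[
\Omega=\sum_j\omega(k_j)=\xi_1\xi_2\xi_3+\eta_1\eta_2\eta_3,\qquad F=\sum_j\xi_j\eta_j,\qquad G=\xi_1\eta_2-\xi_2\eta_1.
\]
Expanding both sides gives the identity (cf. \cite{Ki})
\begin{equation}\label{det}
|\det(V_1-V_2,V_2-V_3)|=|FG|.
\end{equation}
The set of degenerate triples is $Z=\{F=\Omega=0\}$.

If $k_i=(\xi,\eta)$ is one of the frequencies, we can write the other two as $-k_i/2\pm(a,b)$. Then
\begin{equation}\label{ab}
F=\tfrac32\xi\eta+2ab,\qquad\Omega=\tfrac14(\xi^3+\eta^3)-\xi a^2-\eta b^2.
\end{equation}
The Jacobian of $(F,\Omega)$ with respect to $(a,b)$ is $J_i=4(\xi a^2-\eta b^2)$.

\begin{lemma}\label{cone}
(a) If a triple in $Z$ has three nonzero frequencies, then $G\neq0$, none of the numbers $\xi_j,\eta_j$ vanishes, and exactly one of the products $\xi_j\eta_j$ is negative.

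(b) With $n=\max_j|k_j|$, the distance from any nonzero triple to $Z$ is at most $C(|F|/n+|\Omega|/n^2)$.
\end{lemma}

\begin{proof}
The vectors $\vec\xi=(\xi_j)$ and $\vec\eta=(\eta_j)$ lie in the plane $\Pi=\{z\in\R^3:\sum z_j=0\}$. We have $F=\vec\xi\cdot\vec\eta$ and $\Omega=c(\vec\xi)+c(\vec\eta)$, where $c(z)=z_1z_2z_3$. The restriction of $c$ to $\Pi$ has no nonzero critical point, and it vanishes on three lines, no two of which are perpendicular.

In (a) we have $\vec\eta\neq0$, since otherwise $c(\vec\xi)=0$ and one frequency vanishes. Similarly $\vec\xi\neq0$. These vectors are perpendicular, so $G\neq0$ and $c(\vec\xi)=-c(\vec\eta)\neq0$. The three numbers $\xi_j\eta_j$ thus have zero sum and negative product, which proves (a).

For (b), by homogeneity and compactness it suffices to show that $dF$ and $d\Omega$ are independent on $Z\setminus\{0\}$. Clearly $dF\neq0$. If $d\Omega=\lambda\,dF$, then $\nabla c(\vec\xi)=\lambda\vec\eta$ and $\nabla c(\vec\eta)=\lambda\vec\xi$, with gradients taken in $\Pi$. Euler's identity and $F=0$ give $c(\vec\xi)=c(\vec\eta)=0$. So one of the two vectors vanishes, say $\vec\eta=0$. Then $\nabla c(\vec\xi)=0$, and $\vec\xi=0$ as well.
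\end{proof}

In the rest of this section we assume that $n=|k_1|\geq|k_2|\geq|k_3|=m>0$. We define
\[
w=\frac{|G|+|\Omega|/n}{nm},\qquad\mathcal{D}=\{|F|/n+|\Omega|/n^2\leq c_0m\}.
\]
Notice that $|G|\leq nm$ and $w\lesssim1$.

\begin{lemma}\label{geom}
(a) We have $|\kappa_j|\lesssim w|k_j|$ for $j=1,2,3$.

(b) If $c_0>0$ is a sufficiently small absolute constant, then on $\mathcal{D}$
\begin{equation}\label{onD}
|G|\gtrsim nm,\qquad\max_i|J_i|\gtrsim n^3,
\end{equation}
\begin{equation}\label{onD2}
|\xi_j\eta_j|\gtrsim nm\quad\text{and}\quad|V_j-V_3|\gtrsim n^2\quad\text{for }j=1,2.
\end{equation}
\end{lemma}

\begin{proof}
(a) Write $k_3=tk_1+p$ with $p\perp k_1$. The ordering of the frequencies gives $t\in[-1/2,0]$, and $|p|=|G|/n\leq wm$. We have
\[
\Omega=-3t(1+t)\omega(k_1)+O(n^2|p|),\qquad|\omega(k_1)|\approx n^2|\kappa_1|.
\]
Thus $|t\kappa_1|\lesssim wm$. It follows that $|\kappa_3|\lesssim|t\kappa_1|+|p|\lesssim wm$ and $m|\kappa_1|\leq(n|t|+|p|)|\kappa_1|\lesssim wnm$. Finally, $\kappa_2=-\kappa_1-\kappa_3$.

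(b) By homogeneity and compactness, it suffices to prove the bounds along any convergent sequence of triples with $n=1$ and $|F|+|\Omega|=o(m)$. The limit belongs to $Z$.

Assume first that $m$ has a positive limit. By Lemma \ref{cone}(a), $G$ and $\xi_j\eta_j$ have nonzero limits. If $V_j=V_3$ in the limit, then $\xi_j=\pm\xi_3$ and $\eta_j=\pm\eta_3$. A minus sign would make a coordinate of the remaining frequency vanish, and two plus signs would give $G=0$; so $V_j\neq V_3$. For the index $i$ with $\xi_i\eta_i<0$, \eqref{ab} gives $ab\neq0$ in the limit, and hence $J_i\neq0$.

Assume now that $m\to0$. Then $\xi_1\eta_1\to0$, and by symmetry we may assume that $\eta_1,\eta_2\to0$ and $|\xi_1|,|\xi_2|\to1$. Since $\Omega=o(m)$ we have $\xi_3=o(m)$, so $|\eta_3|=m+o(m)$. The identity $F=\xi_1(\eta_1-\eta_2)+\xi_3(\eta_3-\eta_2)$ then shows that $\eta_j=-\eta_3/2+o(m)$ for $j=1,2$. Therefore $|G|=m+o(m)$, $|\xi_j\eta_j|=m/2+o(m)$, $|V_j-V_3|\to1$, and $|J_1|\to1$.
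\end{proof}

We fix $c_0$ and turn to the construction of the weight. If $k=(\xi,\eta)$ and $\xi\eta<0$, the equations $F=\Omega=0$ in \eqref{ab} determine $(a,b)$ up to sign. Indeed, $ab=-3\xi\eta/4>0$, and $\xi a^2$, $\eta b^2$ are the two numbers
\begin{equation}\label{roots}
\tfrac18\Big[\xi^3+\eta^3\pm\sqrt{(\xi^3+\eta^3)^2-36\xi^3\eta^3}\Big],
\end{equation}
which have opposite signs. We define
\[
Q(k)=|a+b|\ \text{ if }\xi\eta<0,\qquad Q(k)=|\kappa(k)|/2\ \text{ if }\xi\eta\geq0.
\]
Near the axis $\eta=0$, \eqref{roots} shows that $|a|$ is smooth up to the boundary of the sector, where it equals $|\xi|/2$. The same is then true of $|b|=3|\xi\eta|/(4|a|)$, with boundary value $0$. The other axis is similar. Thus $Q$ is even, homogeneous of degree one, Lipschitz on $\R^2$, and smooth off the axes, and $Q(k)\approx|k|$.

Assume that $\sigma\in(1/4,1/2)$. We say that a smooth odd function $g:\R\to\R$ is \emph{admissible} if
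\[
0\leq g'(z)\leq\la z\ra^{-2\sigma},\qquad|g''(z)|\leq C\la z\ra^{-1-2\sigma},
\]
where $C$ is a fixed large constant. For such $g$ we define
\[
\mu_g(k)=\int_{-1/2}^{1/2}g'(Q(k)+t\kappa(k))\,dt,
\]
\[
\varphi_g=\kappa\mu_g=g(Q+\kappa/2)-g(Q-\kappa/2),\qquad\Phi_g=\sum_{j=1}^3\varphi_g(k_j).
\]
The function $\mu_g$ is even and $\varphi_g$ is odd.

\begin{lemma}\label{weight}
(a) We have $0\leq\mu_g(k)\lesssim\la k\ra^{-2\sigma}$. If $g'(z)=\la z\ra^{-2\sigma}$ for $z\geq Q(k)$, then $\mu_g(k)\approx\la k\ra^{-2\sigma}$.

(b) The function $\Phi_g$ vanishes on $Z$. For all triples,
\begin{equation}\label{Phi}
|\Phi_g|\lesssim\Big(\frac{|F|}n\Big)^{1/2}+\frac{|\Omega|^{1/2}}n\qquad\text{and}\qquad|\Phi_g|\lesssim w\,m\la m\ra^{-2\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
(a) If $|\kappa|\leq Q$, then $Q+t\kappa\approx|k|$ in the integral defining $\mu_g$. Otherwise $|\kappa|\approx|k|$, and the upper bound follows from $2\sigma<1$. For the lower bound we keep the values of $t$ with $t\kappa\geq0$.

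(b) Consider a triple in $Z$. If one frequency vanishes then $\Phi_g=0$, since $\varphi_g$ is odd. Otherwise, by Lemma \ref{cone}(a), one frequency $k$ has $\xi\eta<0$, and the other two lie in the sector where $\varphi_g=g\circ\kappa$. The values of $\kappa$ at these two frequencies are $-\kappa(k)/2\pm Q(k)$. Their contributions to $\Phi_g$ therefore add up to $-\varphi_g(k)$, as required.

Let $\gamma(d)=d\la d\ra^{-2\sigma}$. We have $|g(z)-g(z')|\lesssim\gamma(|z-z'|)$, and $Q$ is Lipschitz, so
\begin{equation}\label{holder}
|\varphi_g(k)-\varphi_g(k')|\lesssim\gamma(|k-k'|).
\end{equation}
Since $\sigma>1/4$ we have $\gamma(d)\leq d^{1/2}$, and the first bound in \eqref{Phi} follows from Lemma \ref{cone}(b).

The inequality \eqref{holder} also gives $|\Phi_g|\lesssim\gamma(m)$. It thus suffices to prove the second bound when $w$ is small. We write
\[
\Phi_g=\kappa_1[\mu_g(k_1)-\mu_g(k_1+k_3)]+\kappa_3[\mu_g(k_3)-\mu_g(k_2)].
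\]
On the segment from $k_1$ to $k_1+k_3$ we have $|k|\geq n/2$ and, by Lemma \ref{geom}(a), $|\kappa|\lesssim wn$. So $Q+t\kappa\approx n$ and $|\nabla\mu_g|\lesssim\la n\ra^{-1-2\sigma}$ on this segment. By Lemma \ref{geom}(a), both terms are $O(w\gamma(m))$.
\end{proof}

\section{Trilinear estimates}\label{sec4}

For nonnegative functions $f_j(\lambda,k)$ and a multiplier $W$, let
\[
\I(W)=\int|W|\prod_{j=1}^3f_j(\lambda_j,k_j)\,d\lambda_1d\lambda_2dk_1dk_2,
\]
where $k_1+k_2+k_3=0$ and $\lambda_1+\lambda_2+\lambda_3=\Omega$. If $f_j=|\widetilde v_j|$, this dominates the space-time integral of the trilinear expression in $v_1,v_2,v_3$ with symbol $W(k_1,k_2,k_3)$.

We need the following special case of the main theorem of \cite{Du}. Let $p_j\in[0,1]$ and $\sum p_jd_j=d$. For linear maps $L_j:\R^d\to\R^{d_j}$, let $\mathrm{BL}(L)\in(0,\infty]$ be the best constant in the inequality $\int\prod(h_j\circ L_j)^{p_j}\leq\mathrm{BL}(L)\prod(\int h_j)^{p_j}$ for $h_j\geq0$. Then, for any fixed polynomial maps $B_j:\R^d\to\R^{d_j}$,
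\begin{equation}\label{duncan}
\int_{\R^d}\prod_jh_j(B_j(z))^{p_j}\,\frac{dz}{\mathrm{BL}(dB(z))}\lesssim\prod_j\Big(\int_{\R^{d_j}}h_j\Big)^{p_j}.
\end{equation}

\begin{lemma}\label{basic}
Let $\{i,j,l\}=\{1,2,3\}$ and let $\rho=\rho(\lambda_i)$.

(a) We have $\I(|FG|^{1/2})\lesssim\|f_1\|_*\|f_2\|_*\|f_3\|_*$.

(b) Let $E$ be a set of triples. Assume that, for each fixed $k_i$ and $c$, the set of $k_j$ for which the triple is in $E$ and $|\Omega-c|\leq1$ has measure at most $\beta$. Then
\[
\I(\rho\one_E)\lesssim\beta^{1/2}\|\rho f_i\|_{L^2}\|f_j\|_*\|f_l\|_*.
\]

(c) We have
\[
\I(\rho)\lesssim\|\rho f_i\|_{L^2}\|(\la\xi\ra\la\eta\ra)^{-1/8}f_j\|_*\|(\la\xi\ra\la\eta\ra)^{-1/8}f_l\|_*.
\]
\end{lemma}

\begin{proof}
(a) We may assume that each $f_j$ is supported in a unit interval in $\lambda$. The integral in $\lambda_1,\lambda_2$ is then at most $\one_{|\Omega-c|\leq3}\prod\|f_j(\cdot,k_j)\|_{L^2_\lambda}$ for some $c$. We apply \eqref{duncan} on the four-dimensional space of triples, to the maps $k_1,k_2,k_3,\Omega$ with exponents $1/2,1/2,1/2,1$. It remains to check that $\mathrm{BL}\leq|FG|^{-1/2}$ at any triple with $FG\neq0$.

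Let $e_1=(V_2-V_3)^\perp$, $e_2=(V_3-V_1)^\perp$, and $e_3=(V_1-V_2)^\perp$, where $\perp$ denotes rotation by $\pi/2$. Choose $e_0$ with $(V_1-V_2)\cdot e_0=1$. We parametrize the tangent space by
\[
t_0(e_0,-e_0,0)+t_1(0,e_1,-e_1)+t_2(-e_2,0,e_2)+t_3(e_3,-e_3,0).
\]
Then $d\Omega=t_0$, and by \eqref{det} the volume element is $|FG|\,dt$. For fixed $t_0$, the map $dk_j$ is an affine function of the two variables $t_i$, $i\in\{1,2,3\}\setminus\{j\}$, with Jacobian $|FG|$. The classical Loomis--Whitney inequality in $(t_1,t_2,t_3)$ gives $\mathrm{BL}\leq|FG|\cdot|FG|^{-3/2}$.

(b) We may assume that $f_j$ and $f_l$ are supported in unit intervals in $\lambda$. For fixed $(\lambda_i,k_i)$, the variables $(\lambda_j,k_j)$ then range over a set of measure at most $\beta$. The bound follows from the Cauchy--Schwarz inequality.

(c) This follows from Plancherel's theorem, H\"older's inequality, and \eqref{str}.
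\end{proof}

We can now prove our main dyadic estimates.

\begin{proposition}\label{tri}
Let $N$ and $M$ be the largest and the smallest of $N_1,N_2,N_3$, and let $\tau\in[N^{-1/2},1]$. Assume that $v_j=P_{N_j}v_j$, $\|v_j\|_\Y\leq1$, and each $v_j$ is supported in a time interval of length $\tau$. Then, with $f_j=|\widetilde v_j|$,
\begin{equation}\label{tri1}
\I(\kappa_j)\lesssim N_jN^{-1}M^{-1/4}\tau^{1/4}\log^3(2N),\qquad j=1,2,3.
\end{equation}
Moreover, if $\sigma\in(1/4,1/2)$ and $g$ is admissible, then
\begin{equation}\label{tri2}
\I(\Phi_g)\lesssim N^{-1}M^{-\sigma}\log^3(2N).
\end{equation}
\end{proposition}

\begin{proof}
We first remove very large modulations. We always have $|\Omega|\leq16N^3$. So, if $\max|\lambda_j|\approx L\geq(4N)^{10}$, two of the $|\lambda_j|$ are comparable to $L$. By Lemma \ref{basic}(b) with $\beta\approx N^2$, and by \eqref{mod1} and \eqref{mod2}, this region contributes $O(NL^{-1/2}\log^2L)$ to $\I(1)$. Our multipliers are $O(N)$, so the sum over dyadic $L$ is acceptable.

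We may therefore replace $f_j$ by $f_j\one_{|\lambda|\leq(4N)^{10}}$. Then
\[
\|f_j\|_{L^2}\lesssim\tau^{1/2},\qquad\|f_j\|_*+\||\lambda|^{1/2}f_j\|_{L^2}\lesssim\log(2N).
\]
We omit the factor $\log^3(2N)$ from now on. If $N$ is bounded, both estimates follow from Lemma \ref{basic}(b), so we assume that $N$ is large. After splitting the integral and relabeling, we may assume that $|k_1|\geq|k_2|\geq|k_3|$. Thus $n\approx N_2\approx N$ and $\la m\ra\approx M$.

We will use the following observation. Fix $k_i$, $i\in\{1,2\}$, and let $j=3-i$. Then $\Omega$ is a quadratic polynomial in $k_3$, with gradient $V_3-V_j$. Integrating first in the coordinate in which the derivative is larger, we see that
\begin{equation}\label{meas}
\big|\{k_3:|k_3|\leq2M,\ |V_j-V_3|\gtrsim N^2,\ |\Omega-c|\leq1\}\big|\lesssim MN^{-2}.
\end{equation}
If $M\ll N$, the condition on $V_j-V_3$ holds automatically, and Lemma \ref{basic}(b) gives
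\begin{equation}\label{highlow}
\I(1)\lesssim\tau^{1/2}M^{1/2}N^{-1}.
\end{equation}
This proves \eqref{tri2} when $M=1$, since then $|\Phi_g|\lesssim1$. It also proves \eqref{tri1} when $M\leq\tau^{-1/3}$, since $\tau^{-1/3}\leq N^{1/6}$.

In what follows $M\geq2$, so $m\approx M$. By Lemma \ref{geom}(a), for \eqref{tri1} it suffices to prove that
\begin{equation}\label{tri3}
\I(w)\lesssim N^{-1}M^{-1/4}\tau^{1/4}\qquad\text{when }M\geq\tau^{-1/3}.
\end{equation}
We split the domain into three regions, and in each case $\I$ denotes the integral over that region.

{\bf Case 1:} the triple is not in $\mathcal{D}$, and $|\Omega|\leq(c_0/2)n|G|$. Then $|\Omega|/n^2\leq c_0m/2$, so $|F|\gtrsim NM$. Also $w\lesssim|G|/(NM)$. Hence $w\lesssim w^{1/2}\lesssim|FG|^{1/2}/(NM)$, and Lemma \ref{basic}(a) gives
\[
\I(w)\lesssim N^{-1}M^{-1}.
\]
This implies \eqref{tri3}. By the second bound in \eqref{Phi}, $\I(\Phi_g)\lesssim N^{-1}M^{-2\sigma}$.

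{\bf Case 2:} the triple is not in $\mathcal{D}$, and $|\Omega|>(c_0/2)n|G|$. Then
\[
w\lesssim w^{1/2}\lesssim N^{-1}M^{-1/2}|\Omega|^{1/2}\leq N^{-1}M^{-1/2}\sum_i|\lambda_i|^{1/2}.
\]
Since $\la\xi_j\ra\la\eta_j\ra\gtrsim N_j$, Lemma \ref{basic}(c) gives
\[
\I(w)\lesssim N^{-1}M^{-1/2}(NM)^{-1/8}.
\]
This implies \eqref{tri3}, because $\tau\geq N^{-1/2}$. By the second bound in \eqref{Phi}, $\I(\Phi_g)\lesssim N^{-1}M^{1/4-2\sigma}\leq N^{-1}M^{-\sigma}$.

{\bf Case 3:} the triple is in $\mathcal{D}$. Let $H=(M\tau)^{-1/2}$. Where $|F|\geq NH$, \eqref{onD} gives $1\lesssim|FG|^{1/2}(N^2MH)^{-1/2}$. By Lemma \ref{basic}(a), this part contributes $O(N^{-1}(MH)^{-1/2})$ to $\I(1)$.

We divide the part where $|F|\leq NH$ according to an index $i$ with $|J_i|\gtrsim N^3$. For fixed $k_i$, the map $(a,b)\mapsto(F,\Omega)$ is quadratic, so by B\'ezout's theorem each value has at most four preimages with $J_i\neq0$. By the area formula, the hypothesis of Lemma \ref{basic}(b) holds with $\beta\lesssim HN^{-2}$. This part therefore contributes $O(N^{-1}(\tau H)^{1/2})$. Both contributions are $O(N^{-1}M^{-1/4}\tau^{1/4})$, and \eqref{tri3} follows.

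Finally, the first bound in \eqref{Phi} and \eqref{onD} give
\[
|\Phi_g|\lesssim N^{-1}M^{-1/2}|FG|^{1/2}+N^{-1}\sum_i|\lambda_i|^{1/2}.
\]
By Lemma \ref{basic}(a), the first term contributes $O(N^{-1}M^{-1/2})$. By \eqref{onD2}, \eqref{meas}, and Lemma \ref{basic}(b), the terms $i=1,2$ contribute $O(N^{-2}M^{1/2})$. For $i=3$, \eqref{onD2} allows us to restrict $f_1$ and $f_2$ to the set $|\xi\eta|\gtrsim NM$, and Lemma \ref{basic}(c) gives $O(N^{-1}(NM)^{-1/4})$. Thus $\I(\Phi_g)\lesssim N^{-1}M^{-1/2}$, which completes the proof of \eqref{tri2}.
\end{proof}

\section{Proof of Theorem \ref{Main1}}\label{sec5}

Let $\sigma_0=-s_0$ and $\sigma=-s$, so that $1/4<\sigma_0\leq\sigma<1/2$ and $\sigma+5\sigma_0<2$. We fix $\epsilon>0$ and define $\alpha$ so that
\begin{equation}\label{param}
\sigma+5\sigma_0+2\epsilon\leq2,\qquad\alpha=4\sigma_0-1+\epsilon.
\end{equation}
Then $\alpha\in(0,1/2)$, and \eqref{param} remains true with $\sigma$ replaced by $\sigma_0$. Let $\delta=\epsilon/5$. For a smooth solution $u$ of \eqref{ZK} on $[0,1]$ we write $u_N=P_Nu$ and define
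\[
A_\sigma=\sup_N\ \sup_{I\subset[0,1],\ |I|\leq N^{-\alpha}}N^{-\sigma}\|\one_Iu_N\|_\Y,
\]
where $I$ ranges over intervals. We define $A_{\sigma_0}$ in the same way, with the same $\alpha$.

\begin{proposition}\label{nonlin}
Assume that $R\geq1$, $I\subset[0,1]$, $|I|\leq N_0^{-\alpha}$, $v=P_{N_0}v$, and $\|v\|_\Y\leq1$. Then
\begin{equation}\label{nl}
\sum_{N'\geq N'',\ \max(N_0,N')\geq R}\Big|\int_I\int_{\R^2}v\,\partial(u_{N'}u_{N''})\Big|\lesssim N_0^\sigma R^{-\delta}A_\sigma A_{\sigma_0}.
\end{equation}
The same bound holds if Fourier multipliers bounded by $1$ are applied to $u_{N'}$ and $u_{N''}$.
\end{proposition}

\begin{proof}
Let $N=\max(N_0,N')$ and $M=\min(N_0,N'')$. We divide $I$ into $O((N/N_0)^\alpha)$ intervals of length at most $N^{-\alpha}$, and apply \eqref{tri1} with $\tau=N^{-\alpha}$ on each. Up to the factor $A_\sigma A_{\sigma_0}\log^3(2N)$, a term in \eqref{nl} is bounded by
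\begin{equation}\label{term}
(N/N_0)^\alpha\,N_0\,N^{-1-\alpha/4}M^{-1/4}(N')^\sigma(N'')^{\sigma_0}.
\end{equation}

If $N_0\approx N$, then $N''\approx M$, and \eqref{term} is at most $CN_0^\sigma N^{\sigma_0-1/4-\alpha/4}=CN_0^\sigma N^{-\epsilon/4}$. Otherwise the term vanishes unless $N'\approx N''\approx N$ and $M\approx N_0$. In this case \eqref{term} is comparable to $N_0^\sigma N_0^pN^q$, where
\[
p=3/4-\alpha-\sigma,\qquad q=\sigma+\sigma_0-1+3\alpha/4.
\]
We have $p+q=-\epsilon/4$. By \eqref{param}, $q=\sigma+4\sigma_0-7/4+3\epsilon/4\leq-\epsilon/4$. So $N_0^pN^q\leq N^{-\epsilon/4}$. Each value of $N$ arises from $O(\log(2N))$ nonzero terms, and \eqref{nl} follows.
\end{proof}

\begin{proposition}\label{energy}
Assume that $g$ is admissible, $R\geq1$, and $\mu_g(k)=0$ for $|k|<R-1$. Let $E_g(t)=\int\mu_g(k)|\widehat u(t,k)|^2\,dk$. Then, for $t\in[0,1]$,
\begin{equation}\label{en}
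|E_g(t)-E_g(0)|\lesssim R^{-\delta}A_\sigma^2A_{\sigma_0}.
\end{equation}
\end{proposition}

\begin{proof}
Using the equation and symmetrizing, we obtain
\[
\frac{d}{dt}E_g=c\int_{k_1+k_2+k_3=0}\Phi_g\,\widehat u(k_1)\widehat u(k_2)\widehat u(k_3)
\]
for a constant $c\in\mathbb{C}$. We decompose dyadically. Only terms with largest frequency $N\gtrsim R$ contribute. We divide $[0,t]$ into $O(N^\alpha)$ intervals of length at most $N^{-\alpha}$ and apply \eqref{tri2}, estimating one of the two high-frequency factors by $A_{\sigma_0}$. Up to the factor $A_\sigma^2A_{\sigma_0}\log^3(2N)$, each term is bounded by
\[
N^\alpha\cdot N^{-1}M^{-\sigma}\cdot N^{\sigma+\sigma_0}M^\sigma=N^{\sigma+5\sigma_0-2+\epsilon}\leq N^{-\epsilon}.
\]
We sum over $M\leq N$ and $N\gtrsim R$.
\end{proof}

{\it Proof of the a priori bound.} For $\lambda\in(0,1]$, the function $\lambda^2u(\lambda^3t,\lambda x,\lambda y)$ also solves the equation. Its data $\phi_\lambda$ satisfy
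\[
\lambda\|\phi\|_{H^{-\sigma}}\leq\|\phi_\lambda\|_{H^{-\sigma}}\leq\lambda^{1-\sigma}\|\phi\|_{H^{-\sigma}},
\]
and similarly for $\sigma_0$. It therefore suffices to prove the theorem with $T=1$ when $\|\phi\|_{H^{-\sigma_0}}$ is small.

By \eqref{duh} and \eqref{nl},
\[
A_\sigma\lesssim\sup_{t\in[0,1]}\|u(t)\|_{H^{-\sigma}}+A_\sigma A_{\sigma_0}.
\]
We apply Proposition \ref{energy} with $R=1$ and $g'(z)=\la z\ra^{-2\sigma}$. By Lemma \ref{weight}(a),
\begin{equation}\label{boot0}
\sup_{t\in[0,1]}\|u(t)\|_{H^{-\sigma}}^2\lesssim\|\phi\|_{H^{-\sigma}}^2+A_\sigma^2A_{\sigma_0}.
\end{equation}
Combining these bounds,
\begin{equation}\label{boot}
A_\sigma^2\lesssim\|\phi\|_{H^{-\sigma}}^2+(A_{\sigma_0}+A_{\sigma_0}^2)A_\sigma^2.
\end{equation}

The quantities $A_\sigma$ and $A_{\sigma_0}$ are seminorms of $u$, dominated by its norm in $C([0,1]:H^3)\cap C^1([0,1]:L^2)$. By \cite{Fa} they are finite, and they depend continuously on $\theta\in[0,1]$ along the solutions with data $\theta\phi$. We use \eqref{boot} first with $\sigma=\sigma_0$. A continuity argument in $\theta$ gives $A_{\sigma_0}\lesssim\|\phi\|_{H^{-\sigma_0}}$. Since this is small, \eqref{boot} then gives $A_\sigma\lesssim\|\phi\|_{H^{-\sigma}}$. The bound \eqref{apriori} follows from \eqref{boot0}.
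\medskip

{\it Proof of existence.} Let $\sigma=\sigma_0$. By scaling we may assume that $\phi$ is small in $H^{-\sigma}$. Choose $\phi^n\in H^\infty$ converging to $\phi$ in $H^{-\sigma}$. The corresponding solutions $u^n$ satisfy $A_\sigma\lesssim1$, uniformly in $n$.

We first control the high frequencies. Let $\chi:\R\to[0,1]$ be smooth and even, equal to $1$ on $[-1,1]$, and supported in $[-2,2]$. For large $K$, the odd function $g$ with $g'(z)=\la z\ra^{-2\sigma}(1-\chi(z/K))$ is admissible. The weight $\mu_g$ vanishes for $|k|\leq cK$ and is comparable to $\la k\ra^{-2\sigma}$ for $|k|\geq CK$. By \eqref{en},
\begin{equation}\label{tail}
\sup_{t\in[0,1]}\|(1-P_{\leq CK})u^n(t)\|_{H^{-\sigma}}^2\lesssim\|(1-P_{\leq cK})\phi^n\|_{H^{-\sigma}}^2+K^{-\delta}.
\end{equation}
The right-hand side tends to $0$ as $K\to\infty$, uniformly in $n$.

Next, we fix $N_0$ and apply Duhamel's formula to $P_{N_0}u^n$ on a short interval $I$. Let $R>N_0$. By \eqref{nl}, the interactions with $N'\geq R$ contribute $O(N_0^\sigma R^{-\delta})$ in $L^2$. By Bernstein's inequality, the others contribute $O(|I|R^C)$. Hence the functions $P_{N_0}u^n$ are equicontinuous in time with values in $L^2$.

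After passing to a subsequence, $u^n(t)$ converges weakly in $H^{-\sigma}$ to a limit $u(t)$, for every $t\in[0,1]$. The equicontinuity and \eqref{tail} show that $u\in C([0,1]:H^{-\sigma})$, and $u(0)=\phi$.

Finally, let $\psi\in C_0^\infty((0,1)\times\R^2)$. The norms $\|P_{N_0}\psi\|_\Y$ decay rapidly in $N_0$, so \eqref{nl} gives
\[
\Big|\iint\psi\,\partial\big[(u^n)^2-(P_{\leq R}u^n)^2\big]\Big|\leq C_\psi R^{-\delta},
\]
uniformly in $n$. For fixed $R$, the functions $P_{\leq R}u^n$ are uniformly bounded and converge pointwise to $P_{\leq R}u$. We let $n\to\infty$ in the equation, and then $R\to\infty$. It follows that $\partial(P_{\leq R}u)^2$ converges in the sense of distributions, and that $u$ solves \eqref{ZK}. This completes the proof of Theorem \ref{Main1}.

\section{Two examples}\label{sec6}

Both examples in Theorem \ref{Main2} come from degenerate triples in which one frequency is much smaller than the other two. For small $\theta>0$ let
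\[
r=(\sin3\theta)^{1/3},\qquad\rho=(\cos3\theta)^{1/3},\qquad\theta_j=\theta+2\pi j/3,
\]
\[
k_j=(r\cos\theta_j,\rho\sin\theta_j),\qquad j=1,2,3.
\]
Then $\sum k_j=0$ and $4\Omega=r^3\cos3\theta-\rho^3\sin3\theta=0$. The velocities satisfy $|V_j|\leq1$ and lie on the line $X_1/r^2+X_2/\rho^2=1$. As $\theta\to0$ we have $k_1\to(0,\sqrt3/2)$ and $k_2\to(0,-\sqrt3/2)$, and
\begin{equation}\label{sizes}
|k_1|\approx|k_2|\approx|\kappa_1|\approx|\kappa_2|\approx1,\qquad|k_3|\approx|\kappa_3|\approx r.
\end{equation}

We also need to know that the other quadratic interactions are nonresonant. We have $\omega(2k_j)-2\omega(k_j)=6\omega(k_j)\neq0$. For $j\neq l$, the condition $\Omega=0$ gives $V_j\cdot k_l+V_l\cdot k_j=0$, so
\begin{equation}\label{nonres}
\omega(k_j-k_l)-\omega(k_j)+\omega(k_l)=2V_l\cdot k_j\neq0.
\end{equation}
The last inequality holds for small $\theta$ because $V_3\cdot k_j=-3\theta/2+O(\theta^2)$ for $j=1,2$, and $V_1\cdot k_2\to-3\sqrt3/8$.

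\begin{proposition}\label{wkb}
Fix $t_*>0$ and a sufficiently small $\theta>0$. Let $\ell=\ell(N)>0$ satisfy $N^{3/2}\ell\to\infty$ as $N\to\infty$. Then there are data $\phi_N\in C_0^\infty(\R^2)$, with solutions $u^N$, such that for every $\sigma>0$ and all sufficiently large $N$
\begin{equation}\label{infl}
\|\phi_N\|_{H^{-\sigma}}\leq Cr^{-1/2}N^{1-\sigma}\ell^{1/2},\qquad\|u^N(t_*)\|_{H^{-\sigma}}\geq C^{-1}r^{-\sigma}N^{1-\sigma}\ell^{1/2}.
\end{equation}
The constant $C$ depends only on $\sigma$.
\end{proposition}

\begin{proof}
Let $e$ and $e'$ be unit vectors parallel and perpendicular to the line through the $V_j$. Let $c_j=e\cdot V_j$ and $c'=e'\cdot V_j$; the latter does not depend on $j$. Fix a nonzero real function $\chi\in C_0^\infty(\R^2)$. We consider the following system for functions $b_j(T,z,z')$, where $\{j,l,m\}=\{1,2,3\}$:
\[
(\partial_T+c_j\partial_z)b_j=-i\,\mathrm{sgn}(\kappa_j)\,\overline{b_l}\,\overline{b_m},\qquad b_1(0)=b_2(0)=\chi,\quad b_3(0)=0.
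\]
This is a semilinear hyperbolic system with $|c_j|\leq1$. It has a smooth, compactly supported solution on a time interval independent of $\theta$, and $b_3=-iT\chi^2+O(T^2)$, uniformly in $\theta$. We can thus fix $T_0>0$, independent of $\theta$, such that $\|b_3(T_0)\|_{L^2}\approx1$.

For $X\in\R^2$ we define
\[
a_j(T,X)=|\kappa_l\kappa_m|^{-1/2}\,b_j\big(T,\,e\cdot X,\,(e'\cdot X-c'T)/\ell\big).
\]
Then
\begin{equation}\label{three}
(\partial_T+V_j\cdot\nabla_X)a_j=-i\kappa_j\overline{a_l}\,\overline{a_m}.
\end{equation}
By \eqref{sizes}, with absolute constants,
\begin{equation}\label{masses}
\|a_1(0)\|_{L^2}\approx\|a_2(0)\|_{L^2}\approx(\ell/r)^{1/2},\qquad\|a_3(T_0)\|_{L^2}\approx\ell^{1/2}.
\end{equation}

Let $\tau=t_*/T_0$ and $h=(N^3\tau)^{-1}$. We change variables by
\[
u(t,x,y)=N^2h\,U(T,X),\qquad T=t/\tau,\quad X=(x,y)/(N^2\tau).
\]
Then $\|u(t)\|_{L^2}=N\|U(T)\|_{L^2}$, and the equation becomes
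\begin{equation}\label{semi}
\partial_TU-\tfrac{h^2}3(\partial_{X_1}^3+\partial_{X_2}^3)U+\tfrac h2(\partial_{X_1}+\partial_{X_2})(U^2)=0.
\end{equation}
Let $\psi_j=k_j\cdot X-\omega(k_j)T$, so that $\psi_1+\psi_2+\psi_3=0$. We define
\[
U_0=2\,\mathrm{Re}\sum_{j=1}^3a_je^{i\psi_j/h},
\]
and we let $U$ be the solution of \eqref{semi} with $U(0)=U_0(0)$. This defines $\phi_N$ and $u^N$.

In the error estimates that follow, constants may depend on $\theta$ and $t_*$. Let $\ell_0=\min(\ell,1)$, so that $h/\ell_0^2\to0$. The derivatives of $a_j$ of order $p$ are $O(\ell_0^{-p})$ in $L^\infty$ and $O(\ell^{1/2}\ell_0^{-p})$ in $L^2$.

We substitute $U_0$ into \eqref{semi}. By \eqref{three}, the terms with phases $\pm\psi_j$ are $O(\ell^{1/2}h/\ell_0^2)$ in $L^2$. The nonoscillatory terms are $O(\ell^{1/2}h/\ell_0)$. Up to errors of the latter size, the remaining terms are products of two amplitudes with one of the phases $\pm2\psi_j$ or $\psi_j-\psi_l$. These phases are nonresonant, by \eqref{nonres} and the line preceding it. We can therefore cancel each such term by adding to $U_0$ the same term multiplied by $h$ and by a suitable constant, at the cost of further errors $O(\ell^{1/2}h/\ell_0)$.

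We obtain a real function $U_1$ that solves \eqref{semi} up to a residual $\mathcal{R}$, such that on $[0,T_0]$
\[
\|U_1-U_0\|_{L^2}+\|\mathcal{R}\|_{L^2}=o(\ell^{1/2}),\qquad h\|\nabla U_1\|_{L^\infty}\lesssim1.
\]
Integration by parts gives
\begin{equation}\label{stab}
\frac{d}{dT}\|U-U_1\|_{L^2}\lesssim h\|\nabla U_1\|_{L^\infty}\|U-U_1\|_{L^2}+\|\mathcal{R}\|_{L^2}.
\end{equation}
Therefore $\|U(T_0)-U_0(T_0)\|_{L^2}=o(\ell^{1/2})$.

It remains to compute the norms. In the original variables, the Fourier transform of the wave $a_je^{i\psi_j/h}$ is concentrated within distance $Nh^{1/4}$ of $Nk_j$, up to an $L^2$ error $O(h^p\ell^{1/2})$ for every $p$. This follows from the bounds on the derivatives of $a_j$. Since $a_3(0)=0$, the first bound in \eqref{infl} follows from \eqref{sizes} and \eqref{masses}. The six vectors $\pm k_j$ are distinct, so the part of $u^N(t_*)$ with frequencies within distance $Nh^{1/4}$ of $Nk_3$ has $L^2$ norm at least $cN\ell^{1/2}$, with $c$ absolute. Since $|k_3|\approx r$, the second bound follows.
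\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Let $\sigma=-s>1/2$. For part (b) we take $\ell=N^{-3/2+\nu}$, where $0<\nu<-2s_0-1/2$. For fixed $\theta$, \eqref{infl} gives
\[
\|\phi_N\|_{H^{s_0}}\lesssim r^{-1/2}N^{s_0+1/4+\nu/2}\to0,\qquad\frac{\|u^N(t_*)\|_{H^s}}{\|\phi_N\|_{H^s}}\gtrsim r^{1/2-\sigma}.
\]
We let $\theta\to0$, and choose $N$ sufficiently large for each $\theta$.

For part (a) we take $\ell=r^{\sigma+1/2}N^{2\sigma-2}$, which satisfies $N^{3/2}\ell\to\infty$. For large $N$,
\[
\|\phi_N\|_{H^s}\lesssim r^{(\sigma-1/2)/2},\qquad\|u^N(t_*)\|_{H^s}\gtrsim r^{-(\sigma-1/2)/2}.
\]
Taking $\theta$ small proves the claim when $\phi_0=0$.

In general we may assume, by density, that $\phi_0\in C_0^\infty$. Let $u^0$ be the corresponding solution, and let $u^{N,z}$ be the translate of $u^N$ by $z\in\R^2$. The sum $u^0+u^{N,z}$ solves the equation up to the residual $\partial(u^0u^{N,z})$. For fixed $N$, this tends to $0$ in $L^1([0,t_*]:L^2)$ as $|z|\to\infty$. By the estimate \eqref{stab} in the original variables, the solution with data $\phi_0+u^{N,z}(0)$ differs from $u^0+u^{N,z}$ by $o(1)$ in $L^2$, hence in $H^s$. We choose first $\theta$, then $N$, and then $z$.
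\end{proof}

\end{document}
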